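\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\loc}{\mathrm{loc}}

\title{Sums of $C^{2,1/2}$ squares for nonnegative smooth functions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\geq0$ be a smooth function of two variables. We study the regularity that
can be reached in a decomposition $f=g_1^2+\dots+g_N^2$. We show that the $g_i$ can
always be taken in $C^{2,1/2}_{\loc}$, with $N$ an absolute constant, and that the
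exponent $1/2$ is optimal. This settles the planar case of a problem of Korobenko
and Sawyer. The main step places a smooth function between two roots of a cubic
whose coefficients depend on one variable. In three or more variables, no positive
H\"older exponent is possible, even for functions that are flat at the origin and
positive elsewhere.
\end{abstract}

\section{Introduction}

Let $n\geq1$ and $0<\alpha\leq1$. For a nonnegative $f\in C^\infty(\R^n)$, we ask
whether there are finitely many functions $g_i\in C^{2,\alpha}_{\loc}(\R^n)$ with
\begin{equation}\label{eq:sos}
 f=g_1^2+\dots+g_N^2 .
\end{equation}
The problem was posed by Korobenko and Sawyer~\cite[Problems 1 and 2]{KS}, who use
such decompositions to study the hypoellipticity of infinitely degenerate
operators. As in~\cite{KS}, we call $f$ \emph{flat} if it vanishes to infinite order
at the origin, and \emph{elliptical} if it is positive away from the origin.

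Theorems~\ref{thm:main} and~\ref{thm:sharp} below give the answer for $n=2$: every
$f$ has such a decomposition if and only if $\alpha\leq1/2$.

\medskip

The known obstructions come from polynomials. The quartic of Choi and
Lam~\cite{CL},
\begin{equation}\label{eq:CL}
 w^4+x^2y^2+y^2z^2+z^2x^2-4xyzw ,
\end{equation}
is nonnegative but is not a sum of squares of polynomials. By Taylor's formula, it
is not a sum of squares of $C^2$ functions either~\cite{BBCP}. Hence the following
classical result cannot be improved when $n\geq4$.

\begin{theorem}[Fefferman--Phong~\cite{FP}; see~\cite{Guan}]
Every nonnegative $C^{3,1}$ function on $\R^n$ is locally a finite sum of squares
of $C^{1,1}$ functions.
\end{theorem}

More is known in low dimensions. Bony~\cite{Bony} proved that a nonnegative
$C^{2m}$ function on an interval is a sum of two squares of $C^m$ functions. In the
plane, he obtained $C^2$ squares when the fourth derivatives of $f$ vanish wherever
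$f$ and its Hessian do. Korobenko and Sawyer~\cite{KS} obtained $C^{2,\alpha}$
squares when $f$ satisfies certain differential inequalities, for instance when $f$
is flat, elliptical and H\"older monotone. They showed that such a hypothesis is
needed for $n\geq5$, and left the dimensions $n=2,3,4$ open. MacDonald~\cite{Mac}
extended their planar result to higher orders, assuming that the even derivatives
of order at least four are dominated by powers of $f$. Each of these planar results
carries an extra hypothesis on $f$.

By Hilbert's theorem~\cite{Hilbert}, a nonnegative polynomial of degree at most four
in two variables is a sum of squares of polynomials, and the first counterexamples
have degree six. This suggests that the planar threshold should be three
derivatives. It turns out to be two and a half.

\subsection{Main results}

Let $B_r$ denote the closed disc of radius $r$ about the origin of $\R^2$.

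\begin{theorem}\label{thm:main}
There are absolute constants $K,N,C_0$ such that every nonnegative $f\in C^K(B_2)$
satisfies~\eqref{eq:sos} on $B_1$ with
\[
 \norm{g_i}_{C^{2,1/2}(B_1)}\leq C_0\norm{f}_{C^K(B_2)}^{1/2}.
\]
Consequently, every nonnegative $f\in C^\infty(\R^2)$ is a sum of squares of
functions in $C^{2,1/2}_{\loc}(\R^2)$, and their number is bounded by an absolute
constant.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For each $n\geq2$, there is a flat elliptical $f\in C^\infty(\R^n)$ with the
following property.
\begin{enumerate}[(A)]
\item If $n=2$, then $f$ is not a finite sum of squares of $C^{2,\alpha}$ functions
near the origin for any $\alpha>1/2$.
\item If $n\geq3$, the same holds for every $\alpha>0$.
\end{enumerate}
\end{theorem}

Part (B) is a short variant of an argument in~\cite{BBCP}. It is included because it
covers the dimensions $3$ and $4$ left open in~\cite{KS}.

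\subsection{Structure of the paper}

Our method has parallels with the work of Jiang and Luli~\cite{JL} on univariate
systems of linear inequalities. They eliminate variables until a single function
has to be placed between a lower and an upper bound. This \emph{weak lattice}
problem is not always solvable in $C^m$ for $m\geq3$, by a theorem of Nagel and
Rudin recalled in~\cite[Section 2.2]{JL}. It becomes solvable when the data vanish
to finite order. Exceptional points are then treated in weighted classes, and the
local solutions are glued by convexity.

We also solve a weak lattice problem, with three differences. The bounds are two roots of a cubic.
Finite order comes from the rescaling of Fefferman and Phong rather than from a Nash
hypothesis. Finally, we need uniform estimates, so the function between the bounds
is found by counting zeros rather than by a formula. No result of~\cite{JL} is used.

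In Section~\ref{sec:scales}, we set up the rescaling and factor positive
semidefinite $2\times2$ matrices of one variable. Section~\ref{sec:lattice} proves
the weak lattice theorem for cubics.

Section~\ref{sec:quartic} treats functions $x^4+a(y)x^2+b(y)x+c(y)$. The weak
lattice theorem applies unless the leading form is $(x^2+\kappa y^2)^2$ with
$\kappa>0$. In that case we subtract squares until five zeros appear, and show that
the remainder is a square up to an error of order five.

In Section~\ref{sec:proof}, we deduce Theorem~\ref{thm:main} by Malgrange
preparation. In Section~\ref{sec:sharp}, five zeros at the vertices of a small
regular pentagon show that the exponent is optimal.

\section{Scales and univariate factorization}\label{sec:scales}

\subsection{Bounded families and scale functions}

For an integer $m$, let $\norm{u}_m$ be the largest $L^\infty$ norm of the
derivatives of $u$ of order at most $m$. ``Bounded in $C^m$'' refers to this norm,
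and the derivatives of order $m$ need not be continuous. Let $\norm{u}_{5/2}$ be the
$C^{2,1/2}$ norm, and put $\norm{u}_{s,\rho}=\norm{u(\rho\,\cdot)}_s$.

We work with bounded families of data. Constants implied by $\lesssim$ may depend on
the family, but the number of squares never does. A family is bounded in $C^\infty$
if it is bounded in every $C^m$. Each sequence in such a family has a subsequence
converging in $C^\infty$. We pass to subsequences without changing notation, and
often omit the index $k$.

We will use the following \emph{compactness principle}. Suppose that every sequence
in a family of problems has a subsequence whose solutions are bounded on a fixed
neighborhood of $0$. Then one neighborhood and one bound serve for the whole family.
Indeed, otherwise we could choose the $k$-th problem with no solution of norm at
most $k$ on the ball of radius $1/k$. If the problems carry an index $k$ and the
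hypothesis is known only for sequences with $k\to\infty$, the conclusion holds for
all large $k$.

A \emph{scale function} on an open subset of $\R$ or $\R^2$ is a bounded function
$\rho\geq0$ such that $\frac12\rho(z)\leq\rho(z')\leq2\rho(z)$ whenever
$|z-z'|\leq c_0\rho(z)$, for some $c_0>0$. Given a compact subset $Z$ and a small
$r>0$, the usual covering argument~\cite[Section 1.4]{Hor} yields points $z_j\in Z$
with $\rho_j=\rho(z_j)>0$, and functions $\chi_j\in C_c^\infty(B(z_j,r\rho_j))$, such
that
\begin{equation}\label{eq:partition}
 \sum_j\chi_j^2=1\ \text{ on }Z\cap\{\rho>0\},\qquad
 \norm{\chi_j}_{s,\rho_j}\lesssim1\ \text{ for each }s .
\end{equation}
The balls fall into an absolute number of \emph{classes}, each consisting of
disjoint balls. If $u_j$ is supported in the $j$-th ball and
$\norm{u_j}_{s,\rho_j}\lesssim\rho_j^s$, then the sum $u$ of the $u_j$ over one class
satisfies $\norm{u}_s\lesssim1$. The square of $u$ is the sum of the squares of its
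terms.

Our main example goes back to~\cite{FP}. Let $u_1,\dots,u_p$ be bounded in $C^K$, and
give them weights $0<s_i\leq K-1$. Put
\begin{equation}\label{eq:scale}
 \rho(z)=\max_i\max_{|\beta|<s_i}|\partial^\beta u_i(z)|^{1/(s_i-|\beta|)} .
\end{equation}
By Taylor's formula, $\rho$ is a scale function with a uniform $c_0$, and the
\emph{blow-ups}
\[
 \hat u_i(w)=\rho(z)^{-s_i}u_i(z+\rho(z)w),\qquad\rho(z)>0,
\]
are bounded in $C^K$ for $|w|\leq c_0$. In every limit of blow-ups, some $\hat u_i$
vanishes at $0$ to order less than $s_i$.

\subsection{Factorization on an interval}

Part (A) below is a weak form of Bony's theorem~\cite{Bony}. The proof of (B)
imitates the classical descent for sums of squares of polynomials. Vectors take
values in a Euclidean space whose dimension is an absolute constant.

\begin{lemma}\label{lem:factor}
For each $m$ there is $K$ such that the following hold on compact subintervals.
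\begin{enumerate}[(A)]
\item Nonnegative functions $F$ that are bounded in $C^K$ can be written as
$F=|g|^2$, with $g$ bounded in $C^m$.
\item Positive semidefinite symmetric matrices $(F_{ij})_{i,j=1,2}$ that are bounded
in $C^K$ can be written as $F_{ij}=\langle g_i,g_j\rangle$, with $g_1,g_2$ bounded in
$C^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use~\eqref{eq:scale} with all weights equal to $2m$. Bounded solutions $\hat g$ for
the blow-ups give pieces $\chi_j\rho_j^m\hat g((y-y_j)/\rho_j)$, which we sum over
each class. Where $\rho=0$, the data vanish. By the compactness principle, it is
therefore enough to solve the problem near $0$ for a sequence that converges in
$C^{K-1}$, where the limit of $F$ vanishes at $0$ to order $2d<2m$. In (B) we may
take $F=F_{11}$, since $F_{12}^2\leq F_{11}F_{22}$.

(A) Suppose $d>0$, and let $T_u$ be the Taylor polynomial of $F$ at $u$, of degree
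$K-1$. The maps $z=u+is\mapsto T_u(u+is)$ converge uniformly to a map of the form
$cz^{2d}(1+o(1))$ with $c\neq0$. By the winding number, they have zeros
$y_0+is\to0$. Put
\[
 p=(y-y_0)^2+s^2 .
\]
Then $p$ divides $T_{y_0}$; when $s=0$, this is because $F\geq0$. Both $T_{y_0}/p$ and
$(F-T_{y_0})/p$ are bounded in $C^{K-2}$. The limit of $F/p$ has order $2d-2$.
Repeating the step gives
\begin{equation}\label{eq:peel}
 F=U p_1\cdots p_d ,
\end{equation}
where $U$ is bounded in $C^{K-2d}$ and bounded below near $0$. Each $p_i$ is the
squared modulus of a complex linear function, so (A) follows.

(B) Let $L$ be large, and take $K$ large depending on $L$. By (A), we have
$F_{11}F_{22}-F_{12}^2=|\Psi|^2$ with $\Psi$ bounded in $C^L$. Put
$W=(F_{12},\Psi)$, adding a zero component if needed to make the dimension even.
Then $|W|^2=F_{11}F_{22}$. By~\eqref{eq:peel}, this is $p=p_1$ times a function that
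is bounded in $C^L$.

Let $T$ be the Taylor polynomial of $W$ at $y_0$, of degree $L-1$, and divide it by
$p$:
\[
 T=pq+w_0+(y-y_0)w_1 .
\]
The polynomial $\langle T,T\rangle$ is a multiple of $p$ up to terms of degree at
least $L$ in $y-y_0$. Evaluating it at $y_0+is$ gives
\[
 |w_0|^2-|sw_1|^2=O(|s|^L),\qquad\langle w_0,sw_1\rangle=O(|s|^L).
\]
So the lengths of $w_0$ and $sw_1$ differ by $O(|s|^{L/2})$, and the component of
$w_0$ along $sw_1$ is $O(|s|^{L/2})$. Hence there is an orthogonal matrix $J$ with
$J^2=-1$ and $w_0-sJw_1=O(|s|^{L/2})$.

Put $\Gamma=(y-y_0)+sJ$. Then $\Gamma^\top\Gamma=\Gamma\Gamma^\top=p$, and
\[
 \Gamma^{-1}W=w_1+\Gamma^\top q+\Gamma^{-1}\big[(W-T)+(w_0-sJw_1)\big].
\]
The $i$-th derivative of $\Gamma^{-1}$ is $O((|y-y_0|+|s|)^{-1-i})$. Thus
$\Gamma^{-1}W$ is bounded in $C^{\lfloor L/2\rfloor-1}$, and its squared length is
$F_{11}F_{22}/p$. After $d<m$ such steps, we have $W=\Gamma_1\cdots\Gamma_dW^*$, where
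$|W^*|^2=UF_{22}$ and $W^*$ is bounded in $C^m$. With $e$ the first coordinate
vector, take
\[
 g_1=\sqrt U\,\Gamma_d^\top\cdots\Gamma_1^\top e,\qquad g_2=W^*/\sqrt U .
\]
Then $|g_1|^2=F_{11}$, $|g_2|^2=F_{22}$ and
$\langle g_1,g_2\rangle=\langle e,W\rangle=F_{12}$.
\end{proof}

\section{Weak lattice for the roots of a cubic}\label{sec:lattice}

Fix $m\geq2$. In this section, a \emph{cubic} is a function
\[
 R(\nu,y)=\eta\nu^3+A(y)\nu^2+B(y)\nu+C(y),
\]
where $\eta\geq0$ is a constant and $A,B,C$ are smooth. It is \emph{admissible} if
$\eta>0$ and it has three real roots $\nu_1\leq\nu_2\leq\nu_3$ for each $y$. A
\emph{selection} is then a function $\nu(y)$ with $\nu_1\leq\nu\leq\nu_2$. Convex
combinations of selections are selections.

\begin{definition}
A cubic $R$ is \emph{tame} if every sequence of admissible cubics that converges to
$R$ in $C^\infty$ near $y=0$ has a subsequence with selections that are bounded in
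$C^m$ on a fixed neighborhood of $0$.
\end{definition}

The goal of the section is the following result.

\begin{theorem}\label{thm:lattice}
A cubic $R$ is tame in each of the following cases.
\begin{enumerate}[(A)]
\item $\eta=0$, and $A$ vanishes at $0$ either to order at most $1$, or to order $2$
with $A''(0)<0$.
\item $\eta>0$, and $R(\cdot,0)$ has no triple root.
\item $\eta=1$, and $r^{-3j}R(r^j\nu,ry)\to\prod_{i=1}^3(\nu-\kappa_iy^j)$ as
$r\downarrow0$, with $\kappa_1\leq\kappa_2\leq\kappa_3$. Here either $j=1$ and
$\kappa_1<\kappa_3$, or $j=2$ and $\kappa_2<\kappa_3$.
\end{enumerate}
\end{theorem}

\subsection{Regular points and rescaling}

\begin{lemma}\label{lem:regular}
A cubic is tame in case (B), and also when $\eta=0$ and $A(0)\neq0$.
\end{lemma}

\begin{proof}
The smaller critical point of an admissible cubic is a selection. It equals
\[
 \frac{-A-\sqrt{A^2-3\eta B}}{3\eta}=\frac{B}{-A+\sqrt{A^2-3\eta B}} .
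\]
The first expression is bounded in $C^m$ near $0$ in case (B). The second is bounded
when $\eta\to0$ and $A(0)<0$. When $\eta\to0$ and $A(0)>0$, the root $\nu_1$ tends to
$-\infty$ and $\nu_2$ stays bounded, so a negative constant is a selection.
\end{proof}

A \emph{transform} of $R$ is a positive multiple of $R(\gamma\nu+p(y),ry)$, where
$\gamma>0$, $0<r\leq1$, and $p$ is a polynomial.

\begin{lemma}\label{lem:zoom}
If transforms of $R$ converge in $C^\infty$ to a tame cubic, then $R$ is tame.
\end{lemma}

\begin{proof}
Otherwise, there are admissible $R_k\to R$ for which the least norm of a selection
tends to infinity on every fixed neighborhood of $0$. The same is true after any
fixed transform. So we can find an admissible cubic that lies within $1/i$ of the
$i$-th transform of $R$, in a metric for $C^\infty$, and has no selection of norm at
most $i$ on $[-1/i,1/i]$. These cubics converge to the tame limit, a contradiction.
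\end{proof}

\subsection{Polynomial selections}

For an admissible cubic and a smooth function $\pi$, put
\[
 E(y)=R(\pi(y),y),\qquad D(y)=\partial_\nu R(\pi(y),y).
\]
We say that $\pi$ \emph{crosses} on an interval if $\pi<\nu_1$ at one endpoint and
$\pi>\nu_2$ at the other. Zeros of $E$ and $D$ are counted with multiplicity. Let
$\mathcal P^N$ denote the polynomials of degree at most $N$. Part (B) below is
Chebyshev's alternation argument.

\begin{lemma}\label{lem:alternation}
Let $R$ be admissible.
\begin{enumerate}[(A)]
\item If $\pi$ crosses on an interval, then $E$ has at least two zeros and $D$ has at
least one zero in its interior.
\item Fix a smooth $\pi_0$, and let $\pi\in\pi_0+\mathcal P^N$ minimize
\[
 t=\max_{|y|\leq r}\operatorname{dist}\big(\pi(y),[\nu_1(y),\nu_2(y)]\big).
\]
If $t>0$, then there are $N+2$ points of $[-r,r]$ at which $\pi$ lies alternately
above $\nu_2$ and below $\nu_1$.
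\end{enumerate}
\end{lemma}

\begin{proof}
(A) The function $\pi$ meets $\nu_1$, $\nu_2$ and the smaller critical point, all of
which are continuous. Suppose it meets $\nu_1$ and $\nu_2$ at the same point $y_0$.
There $R=\partial_\nu R=0$. Also $\partial_yR=0$. Otherwise the nearby roots would
behave like square or cube roots of a multiple of $y-y_0$, and some would be
nonreal. So $E$ has a double zero at $y_0$.

(B) The sets $\{\pi=\nu_2+t\}$ and $\{\pi=\nu_1-t\}$ are disjoint and closed. If they
alternated at fewer than $N+2$ points, some element of $\mathcal P^N$ would be
positive on the first and negative on the second. Subtracting a small multiple of it
from $\pi$ would decrease $t$.
\end{proof}

We will repeatedly use a consequence of Rolle's theorem. If functions converge in
$C^\infty$ on a compact interval to a nonzero analytic function, then eventually they
have no more zeros than the limit has.

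\begin{lemma}\label{lem:models}
The following cubics are tame.
\begin{enumerate}[(A)]
\item $A\nu^2+B\nu+C$, where $A\in\{y,-y,-y^2\}$, and $B,C$ are polynomials, not both
zero, with $\deg B<\deg A$ and $B^2\geq4AC$ on $\R$.
\item $\prod_{i=1}^3(\nu-\kappa_iy^j)$, where $j\in\{1,2\}$ and
$\kappa_1<\kappa_2<\kappa_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let admissible cubics $R_k$ converge to the given one on $[-2r,2r]$. Let $\pi_k$ and
$t_k$ be as in Lemma~\ref{lem:alternation}(B), with $N$ and $\pi_0$ chosen below. In
every case, the intervals $[\nu_1,\nu_2]$ are uniformly bounded over some subinterval
of $[-r,r]$. Hence
\begin{equation}\label{eq:pibound}
 \norm{\pi_k}_0\lesssim1+t_k ,
\end{equation}
and we are done if $t_k=0$ along a subsequence.

Assume that $t_k>0$ for all $k$. Then $\pi_k$ crosses on $N+1$ consecutive intervals.
So $E_k$ has at least $2N+2$ zeros and $D_k$ has at least $N+1$ zeros in $[-r,r]$. If
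$N$ is even, the first and last points of alternation lie on opposite sides, and we
obtain one more crossing in the following situation:
\begin{equation}\label{eq:parity}
 \parbox{0.8\textwidth}{if $r'>r$, and $\pi_k>\nu_2$ at both points $\pm r'$ or
 $\pi_k<\nu_1$ at both, then $E_k$ has at least $2N+4$ zeros in $[-r',r']$.}
\end{equation}

(A) Take $\pi_0=0$ and an even $N\geq4$ with $N>\deg C+2$. The numbers $\eta_k\nu_i$
are the roots of $\mu^3+A_k\mu^2+\eta_kB_k\mu+\eta_k^2C_k$, which tends to
$\mu^2(\mu+A)$. Therefore $\min(|\eta_k\nu_1|,|\eta_k\nu_2|)\to0$ uniformly.
Comparison with the zero polynomial gives $\eta_kt_k\to0$.

Put $\Lambda_k=1+\norm{\pi_k}_0$. By~\eqref{eq:pibound}, $\eta_k\Lambda_k\to0$. We may
assume that $\pi_k/\Lambda_k\to\pi$ and $1/\Lambda_k\to\gamma$, where
$\gamma+\norm{\pi}_0=1$. Then
\[
 E_k/\Lambda_k^2\to E=A\pi^2+\gamma B\pi+\gamma^2C,\qquad
 D_k/\Lambda_k\to D=2A\pi+\gamma B .
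\]
If $D\equiv0$, then $\deg B<\deg A$ forces $\pi=0$, $\gamma=1$ and $B=0$. So
$E=C\neq0$, which has too few zeros.

Hence $D\not\equiv0$, and $\deg D\geq N+1$. It follows that $\deg\pi\geq N-1$ and
$\deg E=\deg A+2\deg\pi$. Since $E$ has at least $2N+2$ zeros in $[-r,r]$, we must
have $A=-y^2$ and $\deg\pi=N$, and $E$ has no other zeros. For $|y|>r$, we thus have
$E<0$ and
\[
 D^2=4AE+\gamma^2(B^2-4AC)>0 .
\]
As $\deg D$ is even, $D$ has the same sign at $\pm2r$. At these two points,
$\nu_1/\Lambda_k$ and $\nu_2/\Lambda_k$ tend to the roots of the concave quadratic
$A\nu^2+\gamma B\nu+\gamma^2C$. The inequality $E<0$ places $\pi$ outside the interval
between these roots, and the sign of $D$ determines the side.
Now~\eqref{eq:parity} contradicts $\deg E=2N+2$.

(B), $j=2$. Take $\pi_0=0$ and $N=4$. Comparison with $\kappa_1y^2$ gives $t_k\to0$.
So $\pi_k\to y^2\pi$, where $\deg\pi\leq2$ and $\kappa_1\leq\pi\leq\kappa_2$ on
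$[-r,r]$. The limit of $E_k$ is
\[
 E=y^6(\pi-\kappa_1)(\pi-\kappa_2)(\pi-\kappa_3).
\]
Suppose $\pi$ is constant. Then either $E$ is a nonzero multiple of $y^6$, or the
limit of $D_k$ is a nonzero multiple of $y^4$. Both are impossible, since $E_k$ has
ten zeros and $D_k$ has five.

So $\pi$ is not constant. The last factor of $E$ does not vanish on $[-r',r']$, for
some $r'>r$. Hence $\deg\pi=2$, and all ten zeros of the other factors lie in
$[-r,r]$. The values $\pi(\pm r')$ are then both above $\kappa_2$ or both below
$\kappa_1$. By~\eqref{eq:parity}, $E$ has twelve zeros in $[-r',r']$, a contradiction.

(B), $j=1$. After a transform, $\kappa_2=0$. The limiting bounds are then $\nu_2=0$
and $\nu_1=\min(\kappa_1y,\kappa_3y)$. Take $r<\min(|\kappa_1|,\kappa_3)$,
$\pi_0=-y^2$ and $N=1$. Then $t_k\to0$, and $\pi_k\to-y^2$, because this is the only
element of $\pi_0+\mathcal P^1$ that lies between the limiting bounds. So
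\[
 E_k\to-y^4(y+\kappa_1)(y+\kappa_3),
\]
which has four zeros in $[-r,r]$. On the other hand, $\nu_1<\pi_k<\nu_2$ at $\pm r$
for large $k$. Besides the four zeros given by the two crossings, $E_k$ therefore has
a zero before the first point of alternation and one after the last. This is a
contradiction.
\end{proof}

\subsection{Flatness at an exceptional point}

It remains to treat limits in which $B$ and $C$ vanish. The steps are as follows.
\begin{itemize}
\item A polynomial shift removes from $B$ the part that is divisible by $A$.
\item At a suitable scale $\delta$, the data have finite order, and
Lemma~\ref{lem:models} applies.
\item At larger scales, $A$ vanishes to lower order, and induction applies.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Case (B) is Lemma~\ref{lem:regular}. We prove (A) by induction on the order $j$ of
$A$ at $0$. The case $j=0$ is Lemma~\ref{lem:regular} as well.

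Let $j\in\{1,2\}$. We have $\gamma^{-2}R(\gamma\nu,y)\to A\nu^2$ as
$\gamma\to\infty$, and we can then rescale $y$. By Lemma~\ref{lem:zoom}, we may assume
that $R=A\nu^2$ with $A\in\{y,-y,-y^2\}$. Let $R_k\to R$ be admissible.

Replacing $\nu$ by $\nu+p(y)$ changes $A_k$ into $A_k+3\eta_kp$, and $B_k$ into
$B_k+2A_kp+3\eta_kp^2$. Consider the equations
\[
 (A_k+3\eta_kp)^{(j-1)}(y_0)=0,\qquad
 (B_k+2A_kp+3\eta_kp^2)^{(i)}(y_0)=0\quad(j\leq i<m+j)
\]
for $(y_0,p)\in\R\times\mathcal P^{m-1}$. In the limit, $(0,0)$ is a solution with
invertible Jacobian. The implicit function theorem gives solutions that tend to
$(0,0)$. After this shift and translation, we still have $R_k\to R$, and
\[
 A_k^{(j-1)}(0)=0,\qquad B_k^{(i)}(0)=0\quad(j\leq i<m+j).
\]
Let $\delta_k$ be the largest of the numbers
\[
 |A_k(0)|^{1/j},\qquad|B_k^{(i)}(0)|^{1/(m+j-i)}\ \ (i<j),\qquad
 |C_k^{(i)}(0)|^{1/(2m+j-i)}\ \ (i<2m+j).
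\]
Then $\delta_k\to0$, and $\delta_k+|y|$ is a scale function. For $y_0$ near $0$ with
$\rho=\delta_k+|y_0|>0$, consider the admissible cubic
\[
 \hat R(\nu,w)=\rho^{-2m-j}R_k(\rho^m\nu,\,y_0+\rho w).
\]
Recall that $B_k,C_k\to0$ in $C^\infty$. By Taylor's formula, every sequence of such
cubics with $k\to\infty$ has a subsequence converging to
$\hat A\nu^2+\hat B\nu+\hat C$, where $\hat B,\hat C$ are polynomials, $\deg\hat B<j$,
and
\[
 \hat A(w)=A(w+w_0)+\tau,\qquad w_0=\lim y_0/\rho,\qquad\tau=\lim A_k(0)/\rho^j .
\]
We claim that this limit is tame.
\begin{itemize}
\item If $w_0\neq0$ or $\tau\neq0$, then $\hat A$ vanishes at $0$ to order less than
$j$, and the induction hypothesis applies.
\item If $w_0=\tau=0$, then $\delta_k/\rho\to1$. By the choice of $\delta_k$, the
polynomials $\hat B$ and $\hat C$ are not both zero. Also $\rho\to0$, so the
convergence holds on every compact interval, and admissibility gives
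$\hat B^2\geq4\hat A\hat C$ on $\R$. Lemma~\ref{lem:models}(A) applies.
\end{itemize}
By the compactness principle, for large $k$ and every $y_0$, the cubic $R_k$ has a
selection $\nu_{y_0}$ on $|y-y_0|\leq r\rho$ with
$\norm{\nu_{y_0}}_{m,\rho}\lesssim\rho^m$. Here $r$ is fixed. With the
partition~\eqref{eq:partition}, the function $\sum_l\chi_l^2\nu_{y_l}$ is a selection
that is bounded in $C^m$. If $\delta_k=0$, it is a selection at $y=0$ by continuity.
This proves (A).

For (C), Lemma~\ref{lem:zoom} lets us assume that $R=\prod_i(\nu-\kappa_iy^j)$. If
the $\kappa_i$ are distinct, use Lemma~\ref{lem:models}(B). Otherwise there are a
double value $\kappa$ and a simple value $\kappa'$, and
\[
 \gamma^{-2}R(\gamma\nu+\kappa y^j,y)\to(\kappa-\kappa')y^j\nu^2
 \quad\text{as }\gamma\downarrow0 .
\]
When $j=2$, we have $\kappa<\kappa'$. So the limit is tame by (A).
\end{proof}

\section{Quartics with smooth coefficients}\label{sec:quartic}

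In this section, a \emph{quartic} is a function
\[
 P(x,y)=x^4+a(y)x^2+b(y)x+c(y)
\]
with smooth coefficients. Boundedness and convergence refer to the coefficients. We
write $e$ for the first coordinate vector of a Euclidean space, whose dimension is
always an absolute constant.

\begin{theorem}\label{thm:quartic}
Let $P$ range over a family of strictly positive quartics that is bounded in
$C^\infty$ on an open interval, and let $Z$ be a compact subinterval. Then
$P=|x^2e+H|^2$ on $\R\times Z$, with $\norm{H}_{5/2}\lesssim1$.
\end{theorem}

\subsection{Elimination}

We use Ferrari's resolvent. The difference $P-(x^2+\lambda)^2$ is a quadratic
polynomial in $x$ with matrix
\[
 M(\lambda)=\begin{pmatrix}a-2\lambda&b/2\\ b/2&c-\lambda^2\end{pmatrix}.
\]
Put $R=\frac12\det M$, which is a monic cubic in $\lambda$, and $I=a^2+12c$.

\begin{lemma}\label{lem:resolvent}
If $P\geq0$, then $R$ is admissible, and $M(\lambda)$ is positive semidefinite for
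every selection $\lambda$. The cubic has a triple root exactly where $I=0$. Moreover,
$a^2+c+|b|^{4/3}\lesssim I$.
\end{lemma}

\begin{proof}
For fixed $y$, write $P=((x-p)^2+u^2)((x+p)^2+v^2)$ with $u,v\geq0$. Then
\[
 a=u^2+v^2-2p^2,\qquad b=2p(u^2-v^2),\qquad c=(p^2+u^2)(p^2+v^2).
\]
The roots of $R$, in increasing order, are
\begin{equation}\label{eq:roots}
 -p^2-uv,\qquad-p^2+uv,\qquad p^2+\tfrac12(u^2+v^2).
\end{equation}
At the first two roots, $M$ is singular, with diagonal entries $(u\pm v)^2$ and
$p^2(u\mp v)^2$. So $M$ is positive semidefinite there, and also in between, since it
is concave in $\lambda$. The discriminant of $\partial_\lambda R$ is $I$. Finally,
$c\geq0$, and a selection satisfies $\lambda^2\leq c$ and
$b^2\leq4(a-2\lambda)(c-\lambda^2)$. The last assertion follows.
\end{proof}

\begin{definition}
A quartic $P$ is \emph{circular} if $r^{-4}P(rx,ry)\to(x^2+\kappa y^2)^2$ as
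$r\downarrow0$, for some $\kappa>0$.
\end{definition}

\begin{lemma}\label{lem:noncircular}
Let $P_k\to P$ be nonnegative quartics near $y=0$. Suppose that the function $I$ of
$P$ vanishes at $0$ to order at most $4$, and that $P$ is not circular. Then, along a
subsequence and on a fixed interval about $0$,
\[
 P_k=(x^2+\lambda)^2+|g_1x+g_2|^2 ,
\]
where $\lambda,g_1,g_2$ are functions of $y$ that are bounded in $C^3$.
\end{lemma}

\begin{proof}
The order of $I$ is $2j$ with $j\leq2$. If $j=0$, then $R$ is tame by
Theorem~\ref{thm:lattice}(B). If $j>0$, then by Lemma~\ref{lem:resolvent} the limit in
Theorem~\ref{thm:lattice}(C) exists, and $\kappa_1<\kappa_3$. Suppose that $j=2$ and
$\kappa_2=\kappa_3$. Applying~\eqref{eq:roots} to the leading form of $P$ at $y=1$, we
get $p=0$ and $u=v>0$, so $P$ is circular. This is excluded. Hence $R$ is tame in all
cases, for every $m$.

Choose selections $\lambda$ that are bounded in $C^m$ for a large $m$, and apply
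Lemma~\ref{lem:factor}(B) to $M(\lambda)$.
\end{proof}

\subsection{Gluing near a common square}

Multiplying local solutions by cutoff functions would destroy the regularity of their
common large part $x^2e$. We average them instead.

\begin{lemma}\label{lem:glue}
Let $\rho>0$ be a scale function on an interval, let $0<\theta\lesssim1$, and let
\[
 P=h^2+\phi_2(y)x^2+\phi_1(y)x+\phi_0(y),\qquad h=x^2+\lambda_0(y).
\]
Assume the following for every $y_0$, with $\rho=\rho(y_0)$ and uniform constants.
\begin{enumerate}[(A)]
\item On $|y-y_0|\leq c_0\rho$, we have $\norm{\lambda_0}_{3,\rho}\lesssim\rho^2$ and
$\norm{\phi_i}_{3,\rho}\lesssim\theta\rho^{5-i}$.
\item For each $X$ there is $r>0$ such that $P=|he+H_{y_0}|^2$ on the box
$|x|\leq X\rho$, $|y-y_0|\leq r\rho$, with
$\norm{H_{y_0}}_{5/2,\rho}\lesssim\theta^{1/2}\rho^{5/2}$.
\end{enumerate}
Then $P=|he+H|^2$ on $\R\times Z$ with $\norm{H}_{5/2}\lesssim\theta^{1/2}$, for each
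compact subinterval $Z$.
\end{lemma}

\begin{proof}
Fix $X$ so large that $h\geq x^2/2$ and $|P-h^2|\leq h^2/2$ when $|x|\geq X\rho/2$ and
$|y-y_0|\leq c_0\rho$. On this set, (A) shows that
\[
 \sqrt P-h=\frac{\phi_2x^2+\phi_1x+\phi_0}{\sqrt P+h}
\]
has norm $\norm{\cdot}_{3,\rho}\lesssim\theta\rho^3$. So $(\sqrt P-h)e$ is a local
solution there, with the same bound as in (B).

Take the partition~\eqref{eq:partition}. Split each $\chi_j(y)^2$ into two squares by
means of a function of $x/\rho_j$, one supported in $|x|<X\rho_j$ and the other in
$|x|>X\rho_j/2$. This gives a partition $\sum_i\psi_i^2=1$, and local solutions $H_i$
near the supports of the $\psi_i$. With $\bar H=\sum_i\psi_i^2H_i$, we have
\[
 P=\sum_i\psi_i^2|he+H_i|^2=|he+\bar H|^2+\sum_i|\psi_i(H_i-\bar H)|^2 .
\]
Overlapping supports have comparable scales. Hence each $\psi_i(H_i-\bar H)$ obeys the
bound in (B). Sum these functions over each class of disjoint supports, and append the
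sums to $\bar H$ as new components.
\end{proof}

\subsection{Compatibility at a circular point}

Put $d=c-a^2/4$, so that $P=(x^2+a/2)^2+bx+d$. The next lemma shows that five zeros
force $bx+d$ to be of order five.

\begin{lemma}\label{lem:five}
Let $P$ be circular, and let $r>0$ be small depending on $P$. Suppose that
$P_k\to P$, and that each $P_k$ is nonnegative on $\R\times[-r,r]$ with at least five
distinct zeros there. Then, along a subsequence and after translations of $y$ that
tend to $0$, we have $a_k'(0)=0$, $|a_k(0)|=\eps_k^2$ with $0<\eps_k\to0$, and
\[
 |b_k^{(i)}(0)|\lesssim\eps_k^{4-i}\quad(i\leq3),\qquad
 |d_k^{(i)}(0)|\lesssim\eps_k^{5-i}\quad(i\leq4).
\]
\end{lemma}

\begin{proof}
In the limit, $a=2\kappa y^2+O(|y|^3)$, $b=O(y^4)$ and $d=O(|y|^5)$. Translate so that
$a_k'(0)=0$. Let $\eps=\eps_k$ be the largest of the numbers
\[
 |a_k(0)|^{1/2},\qquad|b_k^{(i)}(0)|^{1/(3-i)}\ \ (i<3),\qquad
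 |d_k^{(i)}(0)|^{1/(4-i)}\ \ (i<4).
\]
Then $\eps\to0$. The quartic Taylor form of $P_k$ is uniformly positive definite. For
small $r$, it dominates the terms of higher order on the strip. So all zeros $z$ of
$P_k$ satisfy $|z|\lesssim\eps$, and in particular $\eps>0$. Write
\[
 \tilde P_k(z)=\eps^{-4}P_k(\eps z)=h_k^2+\tilde b_kx+\tilde d_k,\qquad
 h_k=x^2+\tilde a_k/2 .
\]
Let $\theta_k$ be the largest of $|\tilde b_k^{(i)}(0)|$ for $i\leq3$ and
$|\tilde d_k^{(i)}(0)|$ for $i\leq4$. The higher derivatives of $\tilde b_k$ and
$\tilde d_k$ are $O(\eps)$.

It is enough to show that $\theta_k\lesssim\eps$. Indeed, $\theta_k<1$ also forces
$|a_k(0)|=\eps^2$. Suppose instead that $\theta_k/\eps\to\infty$. We may assume that
\[
 h_k\to h=x^2+\kappa y^2+\tau,\qquad
 \phi_k=(\tilde b_kx+\tilde d_k)/\theta_k\to\phi,\qquad\theta_k\to\theta<\infty .
\]
Here $\phi$ is a nonzero polynomial of degree at most $4$, and of degree at most $1$
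in $x$. We will show that $\tilde P_k$ has at most four distinct zeros for large $k$.

\emph{Case 1: $\theta=0$.} Then $\tau=\pm1/2$, and there are no zeros if $\tau>0$. If
$\tau<0$, the zeros approach the ellipse $\{h=0\}$. Near it, use the polar angle $s$
and $t=h_k$ as coordinates, so that $\tilde P_k=t^2+\theta_k\phi_k(s,t)$. All zeros lie
on the curve $\{\partial_t\tilde P_k=0\}$. This curve is a graph $t=t_k(s)$ with
$t_k=O(\theta_k)$ in $C^\infty$. Along it, $\tilde P_k/\theta_k$ converges in
$C^\infty$ to the restriction of $\phi$ to the ellipse.

This restriction is nonzero, since the ellipse is symmetric in $x$ and $\phi$ is affine
in $x$. In the standard parameter, it is a trigonometric polynomial of degree at most
$4$, so it has at most eight zeros with multiplicity. Each zero of $\tilde P_k\geq0$
counts at least twice. Hence there are at most four.

\emph{Case 2: $\theta>0$.} The limit $Q=h^2+\theta\phi$ is a nonnegative polynomial
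with leading form $(x^2+\kappa y^2)^2$. It is not a square, since comparing the
coefficients of $x^4$, $x^3$ and $x^2$ shows that its square root could only be
$\pm h$. By Hilbert's theorem, $Q=\sum_iv_i^2$ with $\deg v_i\leq2$.

The $v_i$ have no common factor. A quadratic factor would make $Q$ a square, and a
linear one would give a line of zeros. So two linear combinations $v,v'$ of the $v_i$
are coprime. By B\'ezout's theorem, their intersection multiplicities add up to at
most $4$.

Let $z_0$ be a zero of $Q$. The Hessian of $Q$ at $z_0$ is nonzero, since otherwise
$Q\geq0$ would be a translate of its leading form, and hence a square. Choose a
direction $\xi$ with $\partial_\xi^2Q(z_0)>0$. Near $z_0$, the zeros of $\tilde P_k$ lie
on the smooth curves $\{\partial_\xi\tilde P_k=0\}$, which converge in $C^\infty$ to
$\Gamma=\{\partial_\xi Q=0\}$.

Let $\mu$ be the least order of vanishing at $z_0$ of the functions $v_i|_\Gamma$. Then
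$\mu$ is at most the intersection multiplicity of $v$ and $v'$ at $z_0$, and
$Q|_\Gamma$ has order $2\mu$. By Rolle's theorem, $\tilde P_k$ has at most $\mu$
distinct zeros near $z_0$. Summing over $z_0$ gives at most four.
\end{proof}

For $\ell>0$, put
\[
 P^{[\ell]}(x,y)=\ell^2P(x/\sqrt\ell,y)=x^4+\ell ax^2+\ell^{3/2}bx+\ell^2c .
\]
The subtraction of squares in the next proof is in the spirit of~\cite{CL}
and~\cite{Bony}.

\begin{proposition}\label{prop:local}
Let $P_k\to P$, where the $P_k$ are strictly positive quartics near $y=0$, and the
function $I$ of $P$ vanishes at $0$ to order at most $4$. Let $0<\ell_k\lesssim1$ and
$X>0$. Then, along a subsequence and for some $r>0$,
\[
 P_k^{[\ell_k]}=|x^2e+H_k|^2\ \text{ on }[-X,X]\times[-r,r],\qquad
 \norm{H_k}_{5/2}\lesssim\ell_k^{1/2}.
\]
\end{proposition}

\begin{proof}
If $P$ is not circular, use Lemma~\ref{lem:noncircular} and take
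$H_k=(\ell\lambda,\ \ell^{1/2}g_1x+\ell g_2)$. So let $P$ be circular, and fix $r$ as in
Lemma~\ref{lem:five}.

\emph{Step 1: subtraction.} Let $\mathcal V$ be the span of $1,x,y,xy,y^2$. Among the
sums $\sigma$ of squares of elements of $\mathcal V$ with $\sigma\leq P_k$ on
$\R\times[-r,r]$, choose $\sigma_k$ to maximize the integral over
$[-1,1]\times[-r,r]$. These sums form a compact set, and they are bounded uniformly in
$k$. Each is a sum of five squares with bounded coefficients.

Let $0\leq t\leq1$. Passing from $P_k-t\sigma_k$ back to $P_k$ only adds five
components of the form $\ell^{1/2}v_1(y)x+\ell v_2(y)$ to $H_k$. So it suffices to
prove the proposition for $P_k-t\sigma_k$, for one value of $t$.

We claim that $P_k-\sigma_k$ has at least five distinct zeros in the strip. Otherwise,
some nonzero $v\in\mathcal V$ vanishes at all of them. Scale $v$ so that $v^2$ has a
larger integral than $\sigma_k$. The function $P_k-v^2$ is positive near these zeros,
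because $P_k>0$, and it is positive for large $|x|$. On the remaining compact set,
$P_k-\sigma_k$ is bounded below by a positive number. Hence
$(1-s)\sigma_k+sv^2\leq P_k$ for small $s>0$, contrary to maximality.

\emph{Step 2: the case $\sigma_k\to\sigma\neq0$.} Since $0\leq\sigma\leq P$, the
polynomial $\sigma$ is homogeneous of degree four. Write it as
$s_0x^2y^2+s_1xy^3+s_2y^4$. For small $t>0$, the leading form
$(x^2+\kappa y^2)^2-t\sigma$ of $P-t\sigma$ is positive definite. It is a square only
if $s_1=0$ and
\[
 (\kappa-ts_0/2)^2=\kappa^2-ts_2 .
\]
This cannot hold for all small $t$ unless $\sigma=0$. So for a suitable $t$,
Lemma~\ref{lem:noncircular} applies to $P_k-t\sigma_k$, and we are done.

\emph{Step 3: the case $\sigma_k\to0$.} Replace $P_k$ by $P_k-\sigma_k$, which is
nonnegative and converges to $P$. Apply Lemma~\ref{lem:five}, and use the scale
function $\eps_k+|y|$. For $y_0$ near $0$ and $\rho=\eps_k+|y_0|$, the functions
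\[
 \hat a=\rho^{-2}a_k(y_0+\rho w),\qquad\hat b=\rho^{-4}b_k(y_0+\rho w),\qquad
 \hat d=\rho^{-5}d_k(y_0+\rho w)
\]
are bounded in $C^\infty$. Substitute $\lambda=a_k/2+\rho^3\nu$. Then $M(\lambda)$ is
congruent, by the diagonal matrix with entries $\rho^{3/2}$ and $\rho^{5/2}$, to
\[
 \hat M=\begin{pmatrix}-2\nu&\hat b/2\\
 \hat b/2&\hat d-\hat a\nu-\rho\nu^2\end{pmatrix},\qquad
 \tfrac12\det\hat M=\rho\nu^3+\hat a\nu^2-\hat d\nu-\hat b^2/8 .
\]
Every limit of these admissible cubics as $k\to\infty$ is tame.
\begin{itemize}
\item If $\rho\to0$, the limit of $\hat a$ is $2\kappa(w+w_0)^2+\tau$, with
$|w_0|+|\tau|^{1/2}=1$. It vanishes at $0$ to order at most $1$, so
Theorem~\ref{thm:lattice}(A) applies.
\item Otherwise $y_0$ tends to a small nonzero point, where $I\neq0$. So
Theorem~\ref{thm:lattice}(B) applies.
\end{itemize}
By the compactness principle, there are selections $\nu$ that are bounded in $C^m$, for
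a large $m$, on a fixed interval about $w=0$. Lemma~\ref{lem:factor}(B) factors
$\hat M$. Returning to the original variables, we obtain near $y_0$
\[
 P_k=(x^2+a_k/2+\mu)^2+|g_1x+g_2|^2 ,
\]
with
\[
 \norm{\mu}_{3,\rho}\lesssim\rho^3,\qquad\norm{g_1}_{3,\rho}\lesssim\rho^{3/2},
 \qquad\norm{g_2}_{3,\rho}\lesssim\rho^{5/2}.
\]
Now apply Lemma~\ref{lem:glue} to
\[
 P_k^{[\ell]}=(x^2+\ell a_k/2)^2+\ell^{3/2}b_kx+\ell^2d_k ,
\]
with $\theta=\ell$ and $h=x^2+\ell a_k/2$. Hypothesis (A) holds because
$\hat a,\hat b,\hat d$ are bounded. Hypothesis (B) holds with
$H_{y_0}=(\ell\mu,\ \ell^{1/2}g_1x+\ell g_2)$. Finally, absorb $(\ell a_k/2)e$ into
$H_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Use the scale function~\eqref{eq:scale} for $(a,b,c)$ with weights $(3,9/2,6)$. It is
positive, because $c>0$. Fix $y_0$, put $\ell=\rho(y_0)$, and let $\hat P$ be the
quartic whose coefficients are the blow-ups of $a,b,c$. Then
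\[
 P(\ell x,\,y_0+\ell w)=\ell^4\hat P^{[\ell]}(x,w).
\]
The quartics $\hat P$ are strictly positive and bounded in $C^\infty$.

Consider a limit of them. If its function $I\geq0$ vanished at $0$ to order more than
$4$, then $I=O(w^6)$. By Lemma~\ref{lem:resolvent}, the coefficients would be
$O(|w|^3)$, $O(|w|^{9/2})$ and $O(w^6)$. This is impossible for a limit of blow-ups. So
Proposition~\ref{prop:local} applies.

By the compactness principle, hypothesis (B) of Lemma~\ref{lem:glue} holds for $P$ with
$h=x^2$ and $\theta=1$. Indeed, the local solutions have size
$\ell^2\cdot\ell^{1/2}$ at scale $\ell$. Hypothesis (A) holds by the choice of the
weights, and Lemma~\ref{lem:glue} gives the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use the Malgrange preparation theorem~\cite[Theorem 7.5.5]{Hor} in the following
form. Let $F(x,u)$ be smooth and real, and suppose that $F(\cdot,0)$ vanishes at $0$ to
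order $d$. Then near the origin, $F$ is a nonvanishing smooth function times a monic
polynomial of degree $d$ in $x$. The lower coefficients of this polynomial are smooth
real functions of $u$ that vanish at $u=0$.

\begin{proof}[Proof for bounded families]
Let $f$ range over strictly positive functions that are bounded in
$C^\infty(B_{3/2})$. We show that $f=|g|^2$ on $B_1$ with $\norm{g}_{5/2}\lesssim1$.

Use~\eqref{eq:scale} with weight $5$. Bounded solutions $\hat g$ for the blow-ups give
pieces $\chi_j\rho_j^{5/2}\hat g((z-z_j)/\rho_j)$, which we sum over each class. By the
compactness principle, it suffices to solve the problem near $0$ for a sequence of
positive functions $f_k\to f_\infty$, where $f_\infty\geq0$ vanishes at $0$ to order
$d\in\{0,2,4\}$. After a rotation, $\partial_x^df_\infty(0)>0$.

To make the preparation uniform, we put the sequence on a smooth curve, as
in~\cite[Section 2.8]{KM}. We may assume that $\norm{f_k-f_\infty}_k\leq2^{-k^2}$. Let
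$\psi$ be smooth and supported in $(3/4,5/4)$, with $\psi(1)=1$. Then
\[
 F(x,y,t)=f_\infty+\sum_k\psi(2^kt)(f_k-f_\infty)
\]
is smooth, and equals $f_k$ at $t=2^{-k}$. Preparing $F$ gives $f_k=U_kP_k$ on a fixed
neighborhood of $0$, for large $k$. Here $P_k$ is monic of degree $d$ in $x$, all the
coefficients are bounded in $C^\infty$, and $U_k$ is bounded in $C^\infty$ and bounded
below.

For small $|y|$, all roots of $P_k$ are small. Hence $P_k>0$ for all real $x$. A change
of variables $x\mapsto x+X_k(y)$, bounded in $C^\infty$, removes the term of degree
$d-1$.
\begin{itemize}
\item If $d=0$, then $P_k=1$.
\item If $d=2$, then $P_k=x^2+c_k(y)$ with $c_k>0$, and Lemma~\ref{lem:factor}(A)
applies.
\item If $d=4$, then Theorem~\ref{thm:quartic} applies.
\end{itemize}
Multiplying by $\sqrt{U_k}$ gives the required bounded solutions. The number $N$ of
squares is an absolute constant.
\end{proof}

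\begin{proof}[Proof of the estimate]
We claim that there is $K$ such that every positive $f\in C^\infty(B_{3/2})$ with
$\norm{f}_K\leq1$ has a decomposition into $N$ squares with $\norm{g}_{5/2}\leq K$.
Otherwise, choose a counterexample $f_K$ for each $K$. The family $\{f_K\}$ is bounded
in $C^\infty$, which contradicts the first part of the proof.

For a general nonnegative $f\in C^K(B_2)$, mollify and add a small positive constant.
Apply the claim after normalizing, and pass to the limit by the Arzel\`a--Ascoli
theorem. The statement on $\R^2$ follows by a periodic partition of unity
$\sum_j\chi_j^2=1$.
\end{proof}

\section{Limits of regularity}\label{sec:sharp}

Both parts of Theorem~\ref{thm:sharp} use the same construction. Let $F_\eps$, for
$0<\eps\leq1/2$, be a bounded family of polynomials on $\R^n$ that are nonnegative for
$|w|\leq1/2$. Let $\chi\geq0$ be a smooth cutoff supported in $|w|<1/2$, with $\chi=1$
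for $|w|\leq1/4$. For $k\geq2$, put
\[
 z_k=(2^{-k},0,\dots,0),\qquad r_k=2^{-k-2},\qquad c_k=2^{-k^2},\qquad
 \eps_k=2^{-k^3},
\]
and define
\[
 f(z)=f_0(z)+\sum_kc_k\,(\chi F_{\eps_k})\Big(\frac{z-z_k}{r_k}\Big).
\]
Here $f_0$ is smooth, flat and elliptical, with $f_0\leq c_k\eps_k^6$ on the $k$-th
support. Such an $f_0$ is obtained by giving rapidly decreasing positive weights to a
dyadic partition of unity. The supports are disjoint, and $f$ is smooth, flat and
elliptical.

Suppose that $f=|g|^2$ near $0$, with $g\in C^{2,\alpha}$. Write $\eps=\eps_k$ and
$\hat g(w)=c_k^{-1/2}g(z_k+r_kw)$, and let $T_k$ be the quadratic Taylor polynomial of
$\hat g$ at $0$. For $|w|\leq\eps$,
\begin{equation}\label{eq:test}
 |\hat g|^2=F_\eps+O(\eps^6),\qquad\hat g=T_k+O(c_k^{-1/2}\eps^{2+\alpha}).
\end{equation}
Note that $c_k^{-1/2}\eps^\beta\to0$ for every $\beta>0$.

\subsection{Obstruction in the plane}

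\begin{proof}[Proof of Theorem~\ref{thm:sharp}(A)]
Identify $\R^2$ with $\mathbb C$, and take
\[
 F_\eps(w)=(|w|^2-\eps^2)^2+\eps^5+\tfrac52\eps^3(|w|^2-\eps^2)
 -\operatorname{Re}w^5 .
\]
Taylor's formula for $t^{5/2}$ at $t=\eps^2$ gives
\[
 |w|^5\leq\eps^5+\tfrac52\eps^3(|w|^2-\eps^2)
 +\tfrac{15}8\max(|w|,\eps)\,(|w|^2-\eps^2)^2 .
\]
So $F_\eps\geq0$ for $|w|,\eps\leq1/2$. On the circle $w=\eps e^{is}$, we have
$F_\eps=\eps^5(1-\cos5s)$. This vanishes at the vertices of a regular pentagon and
equals $2\eps^5$ at $w=-\eps$.

Let $\alpha>1/2$. By~\eqref{eq:test}, $T_k=o(\eps^{5/2})$ at the five vertices. On the
circle, $T_k$ is a trigonometric polynomial of degree at most $2$. It is thus
determined by these five values, with bounds independent of $\eps$. Hence
$\hat g(-\eps)=o(\eps^{5/2})$, which contradicts $|\hat g(-\eps)|^2\geq2\eps^5$.
\end{proof}

\subsection{Obstruction in higher dimension}

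\begin{proof}[Proof of Theorem~\ref{thm:sharp}(B)]
Let $Q$ be the polynomial obtained from~\eqref{eq:CL} by setting the first variable
equal to $1$. Regard it as a function of the first three coordinates of $\R^n$. It is
nonnegative, and it is not a sum of squares of polynomials~\cite{CL}. Take
$F_\eps(w)=\eps^4Q(w/\eps)$.

Let $\alpha>0$. By~\eqref{eq:test}, $|\eps^{-2}T_k(\eps w)|^2\to Q(w)$ uniformly for
$|w|\leq1$. The coefficients of $\eps^{-2}T_k(\eps w)$ are therefore bounded. A
convergent subsequence exhibits $Q$ as a sum of squares, a contradiction.
\end{proof}

\subsection{A quantitative question}

Our compactness arguments give no explicit value of $K$, and we have made no attempt to
reduce $N$.

\begin{question}
What are the least $K$ and $N$ in Theorem~\ref{thm:main}? In particular, is $f\in C^6$
enough?
\end{question}

\end{document}
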